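# Monochromatic edges in total variation: the optimal universal rate and a four-cycle criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the vertices of a graph with $m$ edges independently and uniformly with $c$ colours. We prove that the number of monochromatic edges is within $O(c^{-1/2})$ of Poisson$(m/c)$ in total variation, for every graph of every size, and we determine the sharp asymptotic constant. We also characterize when the count is asymptotically binomial in total variation, for fixed or growing $c$. This strengthens the Poisson and normal limit theorems of Bhattacharya, Diaconis and Mukherjee.

## 1. Introduction

Let $G$ be a simple graph with $m\ge1$ edges, $T$ triangles and $F$ four-cycles. Give its vertices independent uniform colours $Y_v\in\{1,\dots,c\}$, where $c\ge2$. Let $N$ be the number of monochromatic edges, $\mu$ its mass function, and $\lambda=m/c$ its mean. Write $\mathrm{Bin}$ and $\mathrm{Po}_\lambda$ for the Binomial$(m,1/c)$ and Poisson$(\lambda)$ mass functions.

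### Previous results

Bhattacharya, Diaconis and Mukherjee [6] proved the following for arbitrary graph sequences. If $c\to\infty$, then $N$ is asymptotically Poisson when $\lambda$ converges, and asymptotically normal when $\lambda\to\infty$. If $c$ is fixed and $m\to\infty$, then
$$\text{the standardized }N\text{ converges in law to }\mathcal N(0,1)\iff F=o(m^2).\tag{1}$$

In total variation, Barbour, Holst and Janson [3, Theorem 5.G] proved
$$d_{TV}(\mu,\mathrm{Po}_\lambda)\le\sqrt{8m}/c .$$
This tends to zero only when $m=o(c^2)$. Su and Wang [14, §3.3] obtained further total variation bounds from local dependence.

In the Wasserstein metric, Fang [10] proved the universal normal approximation bound $O(\sqrt{c/m}+c^{-1/2}+m^{-1/4})$. Further normal approximation bounds appear in [7, 9] and, for two possibly biased colours, in [1]. For $c=2$, all weak limits are described in [5]. Weak convergence does not detect arithmetic irregularities of $N$, so these results do not give total variation approximation.

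I know of no earlier total variation bound that tends to zero uniformly over all graphs as $c\to\infty$, or that covers all graphs in (1).

### New results

Put
$$\gamma=\frac F{m^2}+m^{-2/3},\qquad \varepsilon=\frac\gamma c,\qquad \tau=\frac{(c-1)T}{c^3},\qquad \nabla f(j)=f(j-1)-f(j).$$
The standard trace bounds $T\le(2m)^{3/2}/6$ and $F\le m^2/2$ hold for every graph [6, §2]. In particular, $\varepsilon\le 3/(2c)$.

Call $G$ *even* if all its degrees are even. Every cut of an even graph has even size, so $N\equiv m\pmod 2$ when $G$ is even and $c=2$.

**Theorem 1.** There is an absolute constant $C$ such that the following hold for every graph $G$.

(a) If $c\ge3$, then
$$\|\mu-\mathrm{Bin}-\tau\nabla^3\mathrm{Bin}\|_1\le C\varepsilon^{2/3},\tag{2}$$
and
$$d_{TV}(\mu,\mathrm{Bin})\le \frac C{\sqrt c}\Big(\frac{\sqrt F}m+m^{-1/3}\Big).\tag{3}$$

(b) If $c=2$, then $d_{TV}(\mu,\nu)\le C\varepsilon^{2/5}$. Here $\nu=\mathrm{Bin}$ if $G$ is not even, and $\nu$ is $\mathrm{Bin}$ conditioned to have the parity of $m$ if $G$ is even.

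**Corollary 2 (optimal universal rate).** For every $G$ and $c\ge2$, we have $d_{TV}(\mu,\mathrm{Po}_\lambda)\le C/\sqrt c$. Moreover,
$$\lim_{c\to\infty}\sqrt c\,\sup_G d_{TV}(\mu,\mathrm{Po}_{m/c})=\frac{\sqrt2}6\sup_{x>0}x^{3/2}\|\nabla^3\mathrm{Po}_x\|_1\in(0,\infty).$$

**Corollary 3 (exact criterion).** Along any sequence of pairs $(G,c)$ with $m\to\infty$, we have $d_{TV}(\mu,\mathrm{Bin})\to0$ if and only if both of the following hold:

- $F/(cm^2)\to0$;
- only finitely many terms have $c=2$ and $G$ even.

The bounds are uniform in $G$, so conditioning extends them to random graphs independent of the colouring. They therefore imply the Poisson-mixture limit and both normal limits of [6].

Section 6 shows that (3) is sharp for unions of cliques, also when $c$ is fixed. The exponents $2/3$ and $2/5$ and the term $m^{-1/3}$ are not claimed to be optimal.

### Method

We estimate the characteristic function on the whole circle. Fourier inversion alone cannot suffice, because the pointwise local limit theorem is false here. For $G=K_{c,n}$ we have $P(N=n)\ge c!/c^c$, however large $n$ is. We therefore discard a rare event and use a positivity argument in $\ell^2$.

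Several techniques are adapted from earlier work. Decoupling of characteristic functions goes back to Götze [11]. The use of a multiplicative inequality to separate their peaks is due to Bentkus and Götze [4]. Averaging over tuples of vertices is used by Kwan, Sah, Sauermann and Sawhney [12]. The cosine correlation inequality in Lemma 8 is an analogue of one for lattice Gaussians [13].

## 2. Preliminaries

The letters $C,\kappa$ denote positive absolute constants that may change, and $\lesssim$ hides an absolute constant. Put $\sigma=\sqrt{1+\lambda}$, $\phi(t)=Ee^{itN}$ and $\hat f(t)=\sum_j f(j)e^{itj}$. Let $|t|_{\mathbb T}$ be the distance from $t$ to $2\pi\mathbb Z$. Set $\omega=1$ if $c\ge3$, and $\omega=2$ if $c=2$.

We use Burkholder's inequality [8]. For martingale differences $Z_v$ in a Euclidean space and $1<q<\infty$,
$$\Big\|\sum Z_v\Big\|_q\le C_q\Big\|\Big(\sum|Z_v|^2\Big)^{1/2}\Big\|_q,$$
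with $C_q$ independent of the dimension. For $q\ge2$, the right side is at most $C_q(\sum\|Z_v\|_q^2)^{1/2}$.

Define independent centred vectors $x_v\in\mathbb R^c$, of norm at most $1$, and their inner products by
$$x_v(a)=\mathbf 1\{Y_v=a\}-1/c,\qquad \xi_{uv}=\langle x_u,x_v\rangle=\mathbf 1\{Y_u=Y_v\}-1/c .$$
The $\xi_{uv}$ with $u<v$ are centred and orthogonal, with variance at most $1/c$.

**Lemma 4.** For $r\in\{0,3\}$ and $f\in\{\mathrm{Bin},\mathrm{Po}_\lambda\}$,
$$|\nabla^rf(j)|\lesssim\sigma^{-1-r}e^{-|j-\lambda|/\sigma}.$$

*Proof.* Let $z=e^{x+it}$ with $|x|\le1/\sigma$ and $|t|\le\pi$. Both generating functions have modulus at most
$$\exp\{\lambda(|z|-1)-\kappa\lambda t^2\}\lesssim |z|^\lambda e^{-\kappa\sigma^2t^2}.\tag{4}$$
Applying $\nabla$ multiplies the generating function by $z-1=O(1/\sigma+|t|)$. Now use Cauchy's formula with $x=\pm1/\sigma$. ∎

Let $b$ be the largest minimum degree of a subgraph of $G$. By repeatedly removing a vertex of minimum degree, we can label the vertices $1,\dots,n$ so that each set $D_v=\{u<v:u\sim v\}$ has size $b_v\le b$. Note that $\sum b_v=m$.

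For a vertex set $S$, let $q_S=\#\{y:S\subseteq D_y\}$. Write $q_{uv}=q_{\{u,v\}}$ if $u<v$, and $q_{uv}=0$ otherwise. Then
$$\Sigma:=\sum_{u,v}q_{uv}^2=\sum_{y,y'}\binom{|D_y\cap D_{y'}|}2\le mb+4F,\qquad T=\sum_v\sum_{u\in D_v}q_{uv}\le\sqrt{m\Sigma}.\tag{5}$$

**Lemma 5.** We have $mb+\Sigma\lesssim\gamma m^2$, $\;b/(c+m)\lesssim\varepsilon^{2/5}$ and $\tau\lesssim\sqrt\varepsilon\,\sigma^3$.

*Proof.* A subgraph of minimum degree $b$ has $n'\le2m/b$ vertices and $P\ge n'\binom b2$ paths of length two. Cauchy–Schwarz over pairs of endpoints gives $P^2\le\frac12n'^2(P+4F)$. So either $P\le n'^2$, which gives $b^3\lesssim m$, or $P^2\le4n'^2F$, which gives $b^4\lesssim F+1$. In both cases $b\lesssim\gamma^{1/4}m^{1/2}$.

Since $\gamma\ge m^{-2/3}$, it follows that $b/m\lesssim\gamma$ and $b/m\lesssim(\gamma/m)^{2/5}$. The first bound and (5) give the first and third claims. The second bound gives $b/(c+m)\lesssim(\gamma/(c+m))^{2/5}\le\varepsilon^{2/5}$. ∎

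Lemmas 4 and 5 give $\|\tau\nabla^3\mathrm{Bin}\|_1\lesssim\sqrt\varepsilon$. Hence (2) implies (3), and Theorem 1 is trivial when $\varepsilon$ is bounded below. **In Sections 3–5 we assume that $\varepsilon$ is smaller than a suitable absolute constant.**

## 3. Low frequencies

Put $w=e^{it}-1$ and $\beta=1+w/c$, so that $\widehat{\mathrm{Bin}}(t)=\beta^m$. Let $s=1+\sigma|t|$, and write $O^*(x)$ for a quantity bounded by $Cs^Cx$.

**Proposition 6.** If $|t|\le\pi/\omega$ and $s\le\varepsilon^{-1/10}$, then
$$\phi(t)=\beta^m(1+\tau w^3)+O^*(\varepsilon^{7/10}).$$
If in addition $c=2$ and $G$ is not even, then $\phi(t+\pi)=O^*(\varepsilon^{1/2})$.

*Proof.* We have $1/3\le|\beta|\le1$, so $\zeta=w/\beta$ satisfies $|\zeta|\le3|t|$. Lemma 5 gives
$$t^2b/c\lesssim s^2\varepsilon^{2/5},\quad\text{and in particular}\quad t^2b/c\le1.\tag{6}$$

Let $E_v$ denote conditional expectation given $Y_1,\dots,Y_v$. Define
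$$L_v=\prod_{u\in D_v}(1+\zeta\xi_{uv}),\quad M_v=\beta^m\prod_{u\le v}L_u,\quad \rho_v=E_{v-1}L_v-1,\quad R_v=\sum_{u\le v}\rho_u .$$
Since $\beta(1+\zeta\xi_{uv})=e^{it\mathbf 1\{Y_u=Y_v\}}$, we have $M_0=\beta^m$, $M_n=e^{itN}$ and $|M_v|\le1$.

**Step 1: the size of $R$.** Let $h_S=c^{-1}\sum_a\prod_{u\in S}x_u(a)$. These variables are orthogonal, with $h_{\{u\}}=0$ and $h_{\{u,v\}}=\xi_{uv}/c$. For $|S|=j\ge2$,
$$Eh_S^2=c^{-j-1}\big[(1-1/c)^j+(c-1)(-1/c)^j\big]\le c^{-j-1}.$$
Expanding $L_v$ gives $\rho_v=\sum_{S\subseteq D_v,\,|S|\ge2}\zeta^{|S|}h_S$. Also,
$$\sum_{|S|=j}q_S^2=\sum_{y,y'}\binom{|D_y\cap D_{y'}|}j\le\frac{b^{j-2}}{(j-2)!}\,\Sigma .$$
Let $Q=\zeta^2c^{-1}\sum q_{uv}\xi_{uv}$ be the part of $R_n$ with $|S|=2$. Summing over $j$ and using (6) and Lemma 5, we get
$$\max_v\|R_v\|_2^2+\sum_v\|\rho_v\|_2^2+\|Q\|_2^2\lesssim \frac{t^4\Sigma}{c^3}=O^*(\varepsilon),\qquad \|R_n-Q\|_2=O^*(\varepsilon^{7/10}).\tag{7}$$

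We also need a sixth moment bound. Put $X=\sum_{u\in D_v}x_u$. Then
$$e^{-itb_v/c}\beta^{b_v}(1+\rho_v)=c^{-1}\sum_ae^{itX(a)}.$$
Since $\sum_aX(a)=0$, the right side is within $t^2|X|^2/(2c)$ of $1$. Taking expectations shows that $e^{-itb_v/c}\beta^{b_v}$ is within $t^2b_v/(2c)\le1/2$ of $1$. Hence $|\rho_v|\lesssim t^2(|X|^2+b_v)/c$. Burkholder's inequality gives $\|X\|_{12}^2\lesssim b_v$, so
$$\sum_v\|\rho_v\|_6\lesssim s^2.\tag{8}$$
The interpolation inequality $\|f\|_{12/5}\le\|f\|_2^{3/4}\|f\|_6^{1/4}$ and Hölder's inequality for sums now give
$$\max_v\|R_v\|_{12/5}^2+\sum_v\|\rho_v\|_{12/5}^2=O^*(\varepsilon^{3/4}).\tag{9}$$
Finally, $R^*=\max_v|R_v|$ satisfies $(R^*)^3\le3\sum_v|\rho_v|(|R_{v-1}|^2+|R_v|^2)$. By (8) and (9),
$$\|R^*\|_3=O^*(\varepsilon^{1/4}).\tag{10}$$

**Step 2: summation by parts.** For a predictable process $A$ with $A_0=0$, put $\mathcal I(A)=\sum_vE[M_{v-1}(A_v-A_{v-1})]$. Since $E_{v-1}M_v=(1+\rho_v)M_{v-1}$,
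$$\mathcal I(A)=E[M_nA_n]-\sum_vE[M_{v-1}\rho_vA_v].\tag{11}$$
By (8),
$$\mathcal I(A)=O^*\big(\max_v\|A_v\|_{6/5}\big).\tag{12}$$
Applying this to $R$ stopped at time $v$ gives
$$EM_v=\beta^m+O^*(\varepsilon^{1/2}).\tag{13}$$

Next let $H_v=\sum_{u\le v}\rho_uR_u=\frac12(R_v^2+\sum_{u\le v}\rho_u^2)$. By (11), $\phi(t)-\beta^m=\mathcal I(R)=E[M_nR_n]-\mathcal I(H)$. So (7), (9) and (12) give
$$\phi(t)=\beta^m+E[M_nQ]+O^*(\varepsilon^{7/10}).\tag{14}$$

**Step 3: expanding $E[M_nQ]$.** The martingale $Q_v=E_vQ$ has increments $\Delta_v=\zeta^2c^{-1}\sum_uq_{uv}\xi_{uv}$. Telescoping gives
$$E[M_nQ]=\sum_vE[M_{v-1}\rho_vQ_{v-1}]+\sum_vE[M_{v-1}L_v\Delta_v].$$
The first sum is $\mathcal I(A)$, where
$$A_v=\sum_{u\le v}\rho_uQ_{u-1}=R_vQ_v-\sum_{u\le v}R_u\Delta_u .$$
As $R$ is predictable, the inequalities of Burkholder and Hölder give $\|A_v\|_{6/5}\lesssim\|R^*\|_3\|Q\|_2$. By (7), (10) and (12), the first sum is $O^*(\varepsilon^{3/4})$.

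In the second sum, write $L_v=1+\zeta\sum_{u'\in D_v}\xi_{u'v}+L_v'$. For fixed $v$ the $\xi_{u'v}$ are independent, so $\|L'_v\|_2\lesssim t^2b_v/c$. Hence $\sum_v\|L_v'\|_2^2=O^*(\varepsilon^{2/5})$ by (6). By Cauchy–Schwarz, the terms $L'_v$ contribute $O^*(\varepsilon^{7/10})$.

Since $E_{v-1}\Delta_v=0$ and $E_{v-1}[\xi_{uv}\xi_{u'v}]=\xi_{uu'}/c$ for $u,u'<v$, we obtain
$$E[M_nQ]=\frac{\zeta^3}{c^2}\sum_{v,u}\sum_{u'\in D_v}q_{uv}E[M_{v-1}\xi_{uu'}]+O^*(\varepsilon^{7/10}).\tag{15}$$

**Step 4: extracting the triangles.** We have $\xi_{uu}=1-1/c$. By (5), (13) and Lemma 5, the terms of (15) with $u=u'$ sum to $\tau\zeta^3\beta^m+O^*(\varepsilon)$.

The remaining terms equal $\mathcal I(A)$ for a predictable process $A$. By orthogonality,
$$\max_v\|A_v\|_2^2\le2|\zeta|^6c^{-5}\,\Gamma,\qquad \Gamma=\sum_{u,u'}\Big(\sum_{v:\,u'\in D_v}q_{uv}\Big)^2 .$$
Every integer $j\ge0$ satisfies $j\le1+\sqrt{j(j-1)}$. So for any matrix $K$ with nonnegative entries,
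$$\sum_{v,v'}|D_v\cap D_{v'}|K_{vv'}\le\sum_{v,v'}K_{vv'}+\sqrt{2\Sigma}\,\|K\|_{HS}.$$
Apply this first with $K_{vv'}=\sum_uq_{uv}q_{uv'}$, for which $\|K\|_{HS}\le\Sigma$. Then use $\sum_vq_{uv}\le\sum_{y:\,u\in D_y}b_y$ and apply it again with $K_{yy'}=b_yb_{y'}$. This gives
$$\Gamma\le\sum_{y,y'}|D_y\cap D_{y'}|b_yb_{y'}+\sqrt2\,\Sigma^{3/2}\le m^2+\sqrt{2\Sigma}\,mb+\sqrt2\,\Sigma^{3/2}\lesssim\gamma^{3/2}m^3 .$$
By (12), the terms with $u\ne u'$ are $O^*(\varepsilon^{3/4})$.

Finally, $\tau|\zeta^3-w^3|\lesssim\tau t^4/c=O^*(\varepsilon)$, because $c\sigma\ge\sqrt{cm}\ge\varepsilon^{-1/2}$. With (14), this proves the first assertion.

**Step 5: two colours.** Let $\chi$ be the product of $(-1)^{Y_u}$ over the vertices of odd degree, and let $v$ be the last such vertex. Then $(-1)^N=(-1)^m\chi$, so $|\phi(t+\pi)|=|E[\chi M_n]|$.

Applying (12) to $A_u=\chi(R_u-R_v)\mathbf 1\{u>v\}$ gives $E[\chi M_n]=E[\chi M_v]+O^*(\varepsilon^{1/2})$. Since $E_{v-1}\chi=0$,
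$$|E[\chi M_v]|\le\|L_v-1\|_2\lesssim s\sqrt{b/m}\lesssim s\sqrt\gamma=s\sqrt{2\varepsilon}.\qquad∎$$

## 4. High frequencies

Put $g(x)=1-\cos x\asymp|x|_{\mathbb T}^2$ and $p=1/(2c)$. We use the elementary inequalities
$$|e^{ix}+e^{iy}|\le2-\tfrac12g(x-y),\qquad g(x+y)+g(x-y)\le2g(x)+2g(y).\tag{16}$$
For an event $\mathcal G$, write $\phi_{\mathcal G}(t)=E[e^{itN}\mathbf 1_{\mathcal G}]$.

Let $d_v$ denote the degree of $v$, and $d_{vv'}$ the number of common neighbours of $v$ and $v'$. Let **$k$ be the least positive integer with $\sum_{v:\,d_v\le k}d_v\ge m/2$.** We prove one set of bounds using the vertices of degree at most $k$, and another using those of degree at least $k$.

### 4.1 Vertices of degree at most $k$

**Lemma 7.**

(a) If $k\le m^{1/6}$, there is an event $\mathcal G$ with $P(\mathcal G^c)\lesssim k^6\varepsilon$ such that, for all $t$,
$$|\phi_{\mathcal G}(t)|\le\exp(-\kappa\lambda k^{-3}|\omega t|_{\mathbb T}^2).$$

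(b) For any value of $k$, there is an event $\mathcal G$ with $P(\mathcal G^c)\lesssim\varepsilon^2$ such that, for all $t$,
$$|\phi_{\mathcal G}(t)|\lesssim\exp\Big(-\kappa\lambda k^{-6}\min_{q\in\{1,\dots,k\}}|qt|_{\mathbb T}^2\Big).$$

*Proof.* Part (b) is trivial if $k>m^{1/6}$, so assume $k\le m^{1/6}$.

Select each vertex with $1\le d_v\le k$ independently with probability $1/(2k)$. Let $I$ be the set of selected vertices with no selected neighbour. Put
$$m_I=\sum_{v\in I}d_v,\qquad Z=\sum_{v,v'\in I}\binom{d_{vv'}}2 .$$
Then $Em_I\ge m/(8k)$ and $EZ\le F/k^2+m/2\le\gamma m^2/k^2$. So some outcome satisfies $m_I\ge\frac m{16k}\big(1+\frac{Zk^2}{\gamma m^2}\big)$. Fix this independent set $I$. It satisfies
$$m_I\gtrsim m/k,\qquad Z\lesssim\gamma m_I^2 .$$

Let $n_v(a)$ be the number of neighbours of $v$ with colour $a$. If $\mathcal G$ depends only on the colours outside $I$, then
$$|\phi_{\mathcal G}(t)|\le E\Big[\mathbf 1_{\mathcal G}\prod_{v\in I}\Big|\frac1c\sum_ae^{itn_v(a)}\Big|\Big].\tag{17}$$
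By (16), the factor of $v$ is at most $e^{-pg(qt)}$ whenever two of the counts $n_v(a)$ differ by $q$.

*(a)* Let $J_v$ indicate that two of the counts $n_v(a)$ differ by $1$ or by $\omega$. We claim that $EJ_v\ge1/(3k)$.

For $c=2$, the binomial probabilities next to the centre give $EJ_v\ge1/(d_v+1)$. For $c\ge3$, reveal the colour $a$ of one neighbour and fix $a'\ne a$. The number of other neighbours coloured $a$ or $a'$ is even with probability $\frac12(1+(1-4/c)^{d_v-1})\ge\frac13$. Given this, they split equally with probability at least $1/k$. This proves the claim.

The variable $J_v$ is invariant under permutations of the colours. Hence $J_v$ and $J_{v'}$ are independent when $d_{vv'}\le1$. Also, $J_v$ is constant on the event that the neighbours of $v$ have distinct colours, so $\operatorname{Var}J_v\le k^2/c$. Thus $J=\sum_{v\in I}J_v$ satisfies
$$EJ\ge m_I/(3k^2),\qquad \operatorname{Var}J\le Zk^2/c .$$
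Take $\mathcal G=\{J\ge EJ/2\}$, and apply Chebyshev's inequality and (17).

*(b)* Call $v$ *balanced* if all the $n_v(a)$ are equal. Let $\mathcal G$ be the event that at least $m_I/(4k^2)$ vertices of $I$ are unbalanced. The bound on $\phi_{\mathcal G}$ follows from (17). We bound $P(\mathcal G^c)$ in two ways.

First, a vertex of $I$ is balanced with probability at most $c!/c^c$. Indeed, balance is impossible if $d_v<c$, and otherwise we condition on all but $c$ of its neighbours. On $\mathcal G^c$ the balanced vertices have total degree at least $m_I/2$. Markov's inequality gives $P(\mathcal G^c)\le2c!/c^c\lesssim c^{-4}$.

Second, consider
$$V=\sum_{v\in I}\Big|\sum_{u\sim v}x_u\Big|^2=(1-1/c)m_I+2\sum_{u<u'}\alpha_{uu'}\langle x_u,x_{u'}\rangle,$$
where $\alpha_{uu'}$ counts common neighbours in $I$, so that $\sum_{u<u'}\alpha_{uu'}^2=Z$. Two applications of Burkholder's inequality give
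$$\|V-EV\|_8^2\lesssim\sum_{u'}\Big\|\sum_{u<u'}\alpha_{uu'}x_u\Big\|_8^2\lesssim Z .$$
Balanced vertices contribute $0$ to $V$, and the others contribute at most $k^2$ each. So $V\le m_I/4$ on $\mathcal G^c$, whereas $EV\ge m_I/2$. Hence $P(\mathcal G^c)\lesssim\gamma^4$.

Since $\min(c^{-4},\gamma^4)\le\varepsilon^2$, this proves (b). ∎

### 4.2 Vertices of degree at least $k$

There are at most $2m/k$ such vertices. By the minimality of $k$, they span at least $m/2$ edges. Split them into sets $A$ and $B$ with at least $m/4$ crossing edges. Then remove from $A$ the vertices with fewer than $k/16$ neighbours in $B$, which loses at most $m/8$ edges.

For $v,v'\in A$, let $d'_v$ and $d'_{vv'}$ count neighbours and common neighbours in $B$. Then
$$m':=\sum_{v\in A}d_v'\ge\frac m8,\qquad \frac k{16}\le d'_v\le\frac{2m}k,\qquad \sum_{v,v'\in A}(d'_{vv'})^2\le8F+\frac{4m^2}k .\tag{18}$$
For the last bound, use $d^2=2\binom d2+d$ when $v\ne v'$, together with $|A|,|B|\le 2m/k$.

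Let $S_x$ denote the difference of two independent Poisson$(x/2)$ variables, so that $Ee^{i\alpha S_x}=e^{-xg(\alpha)}$. Put $r=\max(1,\lfloor c/3\rfloor)$. Let $\eta_{uj}$, for $u\in B$ and $j\le r$, be independent copies of $S_p$. Define
$$X_{vj}=\sum_{u\in B,\,u\sim v}\eta_{uj},\qquad U_t=\exp\Big(-p\sum_{v\in A}\sum_{j\le r}g(tX_{vj})\Big),\qquad \Psi(t)=EU_t .$$
The function $\Psi$ is even and $2\pi$-periodic.

**Lemma 8.** For all $t,t'$,
$$|\phi(t)|^2\le\Psi(\omega t),\qquad \Psi(t)^2\Psi(t')^2\le\Psi(t-t').$$

*Proof.* Obtain $Y'$ from $Y$ by resampling the colours on $A$. Cauchy–Schwarz gives $|\phi(t)|^2\le Ee^{it(N(Y)-N(Y'))}$. Given both colourings outside $B$, the difference $N(Y)-N(Y')$ is a constant plus $\sum_{u\in B}f_u(Y_u)$, where
$$f_u(a)=\sum_{v\in A,\,v\sim u}\big(\mathbf 1\{Y_v=a\}-\mathbf 1\{Y'_v=a\}\big).$$
Average over the colours on $B$, and apply (16) to the colour pairs $(2j-1,2j)$ for $j\le r$. With $f_{uj}=f_u(2j-1)-f_u(2j)$, this gives
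$$|\phi(t)|^2\le E\,e^{-p\sum_{u,j}g(tf_{uj})}=E\,e^{it\sum_{u,j}\eta_{uj}f_{uj}}=E\prod_{v\in A}\Big(1-\frac2c\sum_{j\le r}g(tX_{vj})\Big)^2 .$$
The last equality comes from averaging over both colourings of $A$.

If $c\ge3$, then $y=\frac2c\sum_jg(tX_{vj})$ lies in $[0,4/3]$, where $(1-y)^2\le e^{-2y/3}$. If $c=2$, the factor of $v$ equals $1-\frac12g(2tX_{v1})$. In both cases the first inequality follows.

For the second inequality, let $f(\alpha)=p\sum_{u,j}g(\alpha_{uj})$ for real arrays $\alpha$. By convexity and (16),
$$E[\cos\langle\alpha,\eta\rangle\cos\langle\alpha',\eta\rangle]=\tfrac12\big(e^{-f(\alpha+\alpha')}+e^{-f(\alpha-\alpha')}\big)\ge e^{-f(\alpha)-f(\alpha')}.$$
So any two such cosines have nonnegative covariance. The identity $e^{-pg(x)}=Ee^{ixS_p}$ shows that $U_t$ is a probability mixture of such cosines. Also $U_tU_{t'}\le U_{t-t'}^{1/2}$ by (16). Therefore
$$\Psi(t)\Psi(t')\le E[U_tU_{t'}]\le\Psi(t-t')^{1/2}.\qquad∎$$

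**Lemma 9.** Let $x,y>0$, $0<t\le\pi$ and $\alpha\in\mathbb R$. Put $W=g(tS_x+\alpha)/\min(1,xt^2)$. Then

(a) $Ee^{-yW}\le e^{-\kappa y}$ if $y\le\kappa\min(1,x)$;

(b) $Ee^{-yW}\lesssim y^{-1/2}+t+x^{-1/2}$.

*Proof.* Put $y'=y/\min(1,xt^2)$. Then $Ee^{-yW}=E[e^{i\alpha S_{y'}}e^{-xg(tS_{y'})}]$, which is largest at $\alpha=0$. So assume $\alpha=0$.

(a) We have $Eg(tS_x)=1-e^{-xg(t)}$, so $EW\gtrsim1$. Since $ES_x^4=x+3x^2$ and $g(u)\le\min(2,u^2/2)$, we have $EW^2\lesssim1+1/x$. Now use $e^{-u}\le1-u+u^2/2$ for $u\ge0$.

(b) We may assume $x\ge1$. Fourier inversion, used directly and after two integrations by parts, gives $P(S_x=j)\lesssim x^{-1/2}(1+j^2/x)^{-1}$.

As $j$ ranges over $\lceil\sqrt x\rceil$ consecutive integers, $tj$ meets $O(1+t\sqrt x)$ periods of $g$. Each period contributes $O(1+1/(t\sqrt{y'}))$ to $\sum_je^{-y'g(tj)}$. Summing over such blocks of integers gives
$$Ee^{-yW}\lesssim(x^{-1/2}+t)\big(1+1/(t\sqrt{y'})\big)\le x^{-1/2}+t+2y^{-1/2}.\qquad∎$$

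**Lemma 10.** Let $\Lambda=\min(k,1/\varepsilon)^{1/4}$. For $0<t\le\pi$ and $\delta>0$,
$$\Psi(t)\le e^{-\kappa\min(k,\lambda t^2)}+4e^{-\kappa\Lambda},\tag{19}$$
$$\Psi(t)\le e^{-\kappa\delta\min(k,\lambda t^2)}+4\big[C\big(\sqrt\delta+t+\sqrt{c/k}\big)\big]^{\kappa\Lambda}.\tag{20}$$

*Proof.* Put
$$W_{vj}=\frac{g(tX_{vj})}{\min(1,pd'_vt^2)},\qquad \overline W=\frac1{rm'}\sum_{v,j}d'_vW_{vj}.$$
By (18), $\min(1,pd'_vt^2)\ge d'_v\min(k,\lambda t^2)/(2m)$. Since $pr\ge1/10$ and $m'\ge m/8$,
$$\Psi(t)\le e^{-\kappa\delta\min(k,\lambda t^2)}+P(\overline W\le\delta).\tag{21}$$

Sample $v_1,\dots,v_\ell\in A$ independently with probabilities $d'_v/m'$. Call the tuple *spread* if
$$d'_{v_iv_{i'}}\le\frac{\sqrt{d'_{v_i}d'_{v_{i'}}}}{2\ell}\qquad\text{for all }i\ne i'.$$
By (18), $E[(d'_{v_1v_2})^2/(d'_{v_1}d'_{v_2})]\lesssim\gamma+1/k$. So the tuple fails to be spread with probability $O(\ell^4(\gamma+1/k))$, and it is always spread when $\ell=1$. We can therefore fix a positive integer $\ell\asymp\min(k,1/\gamma)^{1/4}$ for which the tuple is spread with probability at least $3/4$. Note that
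$$\ell r\gtrsim\ell\min(c,k)\gtrsim\Lambda .$$

Suppose $\eta$ satisfies $\overline W\le\delta$. By Markov's inequality, with probability at least $1/4$ the tuple is spread and $\sum_{i,j}W_{v_ij}\le2\delta\ell r$. By Fubini's theorem,
$$P(\overline W\le\delta)\le4\max_{\text{spread tuples}}P\Big(\sum_{i,j}W_{v_ij}\le2\delta\ell r\Big).$$

Order a spread tuple by increasing $d'_{v_i}$. At least half of the neighbours of $v_i$ in $B$ are then adjacent to no earlier member of the tuple. Take the pairs $(i,j)$ in lexicographic order, and condition on all the $\eta$'s occurring in earlier terms. Then $X_{v_ij}$ is a constant plus a copy of $S_x$, where
$$pd'_{v_i}\ge x\ge pd'_{v_i}/2\ge k/(64c).$$
Thus $2W_{v_ij}$ dominates a variable $W$ as in Lemma 9. The exponential Markov inequality gives
$$P(\overline W\le\delta)\le4\Big(e^{4\delta y}\sup_{\alpha,\ x\ge k/(64c)}Ee^{-yW}\Big)^{\ell r}\qquad(y>0).$$

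For (19), take $y$ to be a small constant multiple of $\min(1,k/c)$, take $\delta$ to be a small constant, and use Lemma 9(a). For (20), take $y=1/\delta$ and use Lemma 9(b); the claim is trivial if its bracket exceeds $1$. In both cases, substitute into (21). ∎

## 5. Proof of Theorem 1

If $c\ge3$, put $\nu=\mathrm{Bin}+\tau\nabla^3\mathrm{Bin}$ and $\mathcal E=\varepsilon^{7/10}$. If $c=2$, take $\nu$ as in the theorem and put $\mathcal E=\varepsilon^{1/2}$. In all cases $\sum_j\nu(j)=1$. Lemmas 4 and 5, together with (4), give
$$|\nu(j)|\lesssim\sigma^{-1}e^{-|j-\lambda|/\sigma},\qquad |\hat\nu(t)|\lesssim e^{-\kappa\sigma^2|\omega t|_{\mathbb T}^2}.\tag{22}$$

Let $\theta>0$ be a small absolute constant, chosen at the end. Constants in exponents below do not depend on $\theta$. Split the circle into
$$\mathfrak M=\{t:\sigma|\omega t|_{\mathbb T}\le\varepsilon^{-\theta}\}$$
and its complement $\mathfrak m$. Then $|\mathfrak M|\le2\varepsilon^{-\theta}/\sigma$, and Proposition 6 gives
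$$|\phi-\hat\nu|\lesssim\varepsilon^{-C\theta}\mathcal E\quad\text{on }\mathfrak M.\tag{23}$$
For $c=2$, this uses $\tau w^3=O^*(\sqrt\varepsilon)$ and the bound $|\widehat{\mathrm{Bin}}(t+\pi)|\le2^{-m/2}\lesssim\varepsilon$ for $|t|\le\pi/2$. If $G$ is even, it also uses that both $\phi$ and $\hat\nu$ are multiplied by $(-1)^m$ under $t\mapsto t+\pi$.

**Claim.** There is an event $\mathcal G$ such that $\mu_{\mathcal G}(j)=P(N=j,\ \mathcal G)$ satisfies
$$\|\mu_{\mathcal G}-\nu\|_2^2\lesssim\varepsilon^{-C\theta}\mathcal E^2/\sigma.\tag{24}$$

If $\lambda<1$, then $\mathfrak m$ is empty, and Parseval's identity proves the claim with $\mathcal G$ the whole space. So assume $\lambda\ge1$. Then $\sigma^2\le2\lambda$ and $1/\varepsilon\le m^2$.

**Case 1: $k\le\varepsilon^{-\theta/3}$.** Here $k\le m^{1/6}$, and we take $\mathcal G$ from Lemma 7(a). Since $P(\mathcal G^c)\lesssim\varepsilon^{1-2\theta}$, the bound (23) also holds for $\phi_{\mathcal G}$.

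On $\mathfrak m$ we have $k^3\le\sigma|\omega t|_{\mathbb T}$, so both $|\phi_{\mathcal G}|$ and $|\hat\nu|$ are $O(e^{-\kappa\sigma|\omega t|_{\mathbb T}})$ there. Parseval's identity gives (24).

**Case 2: $k>\varepsilon^{-\theta/3}$.** Here $\Lambda\ge\varepsilon^{-\theta/12}$. As $\varepsilon$ is small, Lemma 8 and (19) give
$$|\phi|\le\varepsilon^{20}\quad\text{on }\mathfrak m.\tag{25}$$
Take $\mathcal G$ from Lemma 7(b). For $y\ge1/\varepsilon$, let $\Omega_y=\{t:|\phi(t)\phi_{\mathcal G}(t)|\ge y^{-20}\}$. We show that
$$|\Omega_y|\lesssim y^{17}/\sigma.\tag{26}$$

Suppose first that $k<y^4$. By Lemma 7(b), each $t\in\Omega_y$ satisfies $|qt|_{\mathbb T}\lesssim k^3\sqrt{\log y}/\sigma$ for some $q\in\{1,\dots,k\}$. Hence $|\Omega_y|\lesssim k^4\sqrt{\log y}/\sigma$, which gives (26).

Suppose instead that $k\ge y^4$. Let $t,t'\in\Omega_y$ and put $u=|\omega(t-t')|_{\mathbb T}$. Lemma 8 gives $\Psi(u)\ge y^{-160}$. If $y^2/\sqrt\lambda\le u\le1/y$, then (20) with $\delta=y^{-2}$, together with $c\le2y$, would give
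$$\Psi(u)\le e^{-\kappa y^2}+4(C/y)^{\kappa\Lambda}<y^{-160},$$
a contradiction. So $\Omega_y$ meets each arc of length $1/(2y)$ in a set of diameter at most $y^2/\sqrt\lambda$. Hence $|\Omega_y|\lesssim y^3/\sigma$, which again gives (26).

By (25) and (26),
$$\int_{\mathfrak m}|\phi\,\phi_{\mathcal G}|\le\int_{1/\varepsilon}^\infty20y^{-21}|\Omega_y|\,dy\lesssim\varepsilon^3/\sigma.\tag{27}$$

We now use positivity. Since $0\le\mu_{\mathcal G}\le\mu$,
$$\begin{aligned}\|\mu_{\mathcal G}-\nu\|_2^2&=\langle\mu_{\mathcal G}-\nu,\ \mu-\nu\rangle+\langle\nu-\mu_{\mathcal G},\ \mu-\mu_{\mathcal G}\rangle\\&\le\frac1{2\pi}\int_{-\pi}^{\pi}|\phi_{\mathcal G}-\hat\nu|\,|\phi-\hat\nu|+\|\nu\|_\infty P(\mathcal G^c).\end{aligned}$$
The last term is $O(\varepsilon^2/\sigma)$. On $\mathfrak M$, use (23) and $|\phi-\phi_{\mathcal G}|\lesssim\varepsilon^2$. On $\mathfrak m$ the integrand is at most $|\phi\phi_{\mathcal G}|+C|\hat\nu|$, so (27) and (22) apply. This proves the claim.

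**Conclusion.** Both $\mu$ and $\nu$ have total mass $1$, so
$$\|\mu-\nu\|_1=2\sum_j(\nu(j)-\mu(j))_+\le2\sum_j(\nu(j)-\mu_{\mathcal G}(j))_+ .$$
On $|j-\lambda|\le\sigma\varepsilon^{-\theta}$, apply Cauchy–Schwarz and (24). Elsewhere, bound the summand by $|\nu(j)|$ and use (22). We obtain
$$\|\mu-\nu\|_1\lesssim\varepsilon^{-C\theta}\mathcal E+\exp(-\varepsilon^{-\theta}).$$
Choose $\theta$ so that $C\theta\le1/30$. Since $\frac7{10}-\frac1{30}=\frac23$ and $\frac12-\frac1{30}>\frac25$, the theorem follows. ∎

## 6. Corollaries and sharpness

**Proof of Corollary 2.** We use the bound $d_{TV}(\mathrm{Bin},\mathrm{Po}_\lambda)\le1/c$, valid for every $m$ [2]. Together with (3), it gives the first assertion for $c\ge3$. For $c=2$ that assertion is trivial.

Split $m=m_1+m_2$ as evenly as possible. Let $B_i$ and $P_i$ be the binomial and Poisson mass functions corresponding to $m_i$. Then
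$$\mathrm{Bin}-\mathrm{Po}_\lambda=(B_1-P_1)*B_2+P_1*(B_2-P_2).$$
Applying Lemma 4 to $B_2$ and $P_1$ gives $\|\nabla^3(\mathrm{Bin}-\mathrm{Po}_\lambda)\|_1\lesssim\sigma^{-3}/c$. So (2) gives, uniformly in $G$,
$$d_{TV}(\mu,\mathrm{Po}_\lambda)=\frac T{2c^2}\|\nabla^3\mathrm{Po}_\lambda\|_1+O(c^{-2/3}).$$

The triangle bound gives $T/(2c^2)\le\frac{\sqrt2}6\lambda^{3/2}c^{-1/2}$. This is asymptotically an equality for complete graphs $K_n$ with $\binom n2/c\to x$, for any fixed $x>0$. The function $x^{3/2}\|\nabla^3\mathrm{Po}_x\|_1$ is continuous and positive, and it is bounded by Lemma 4. The stated limit follows. ∎

**Proof of Corollary 3.** Sufficiency follows from Theorem 1.

For necessity, note first that if $c=2$ and $G$ is even, parity gives $d_{TV}(\mu,\mathrm{Bin})\ge1/2$. Next suppose $F/(cm^2)\not\to0$. Since $F\le m^2/2$, there is a subsequence on which $c$ is constant and $F/m^2$ is bounded below. By (1), the central limit theorem fails for $N$ along this subsequence. It holds for the binomial, which has the same mean and variance. So $d_{TV}(\mu,\mathrm{Bin})\not\to0$. ∎

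**Sharpness of (3).** Let $G$ be a disjoint union of copies of $K_h$, with $m\ge c\ge3$ and $h\ge\max(4,m^{1/6})$. Then $T\asymp mh$ and $F\asymp mh^2$, so $\tau\sigma^{-3}\asymp\sqrt\varepsilon$. Evaluating the Fourier transform at $t=1/\sigma$ shows that $\|\nabla^3\mathrm{Bin}\|_1\gtrsim\sigma^{-3}$. By (2), for all sufficiently small $\varepsilon$,
$$d_{TV}(\mu,\mathrm{Bin})\asymp\frac{\sqrt F}{m\sqrt c}.$$
As $h$ varies, these examples cover all orders of $F$ from $m^{4/3}$ to $m^2$.
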